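\documentclass[leqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\nablabar}{\overline{\nabla}}
\newcommand{\Ricbar}{\overline{\mathrm{Ric}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[CMC hypersurfaces in spatially open spacetimes]{Uniqueness of constant mean curvature hypersurfaces in spatially open spacetimes}
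\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a maximum principle at infinity for the Lorentzian distance between two spacelike Cauchy hypersurfaces, assuming only that the timelike Ricci curvature is bounded below. It follows that a globally hyperbolic spacetime obeying the timelike convergence condition contains at most one Cauchy hypersurface of each nonzero constant mean curvature, and that these hypersurfaces are ordered by their mean curvature. In the presence of barriers they exist and form a foliation. This removes spatial compactness from the classical theorems of Brill--Flaherty, Marsden--Tipler and Gerhardt. We assume no symmetry or asymptotics for the spacetime, and no completeness, volume growth or bound on the hyperbolic angle for the hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

A general spacetime has no preferred division into space and time. Spacelike hypersurfaces of constant mean curvature (CMC) owe much of their role in General Relativity to the fact that they can supply one. Suppose that a globally hyperbolic spacetime obeys the timelike convergence condition and has \emph{compact} Cauchy hypersurfaces. Then it contains at most one Cauchy hypersurface of each nonzero constant mean curvature, by the work of Brill and Flaherty, \cite{BF}, and of Marsden and Tipler, \cite{MT}. Moreover, Gerhardt, \cite{Ge1}, proved that these hypersurfaces exist and form a foliation whenever there are barriers; see also Bartnik, \cite{Ba1}. Uniqueness comes from the second variation of a longest geodesic joining two hypersurfaces.

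In a spatially open spacetime there may be no longest geodesic, and the known results rely on additional structure. Building on the work of Treibergs, \cite{Tr}, Bonsante, Seppi and Smillie, \cite{BSS}, showed that an entire hypersurface of given nonzero constant mean curvature in Minkowski space is determined by its domain of dependence. Trebeschi, \cite{Tre}, obtained the corresponding classification in anti-de Sitter space. Gerhardt, \cite{Ge3}, treated spacetimes which are spatially asymptotic to a Robertson--Walker model. A different line of research applies the maximum principle of Omori and Yau, or one of its weak forms, on the hypersurface or on the base of a warped product; see \cite{AHP}, \cite{AIR} and the book \cite{AMR}. In this way Colombo, Pelegr\'in and Rigoli, \cite{CPR}, compared spacelike hypersurfaces of a standard static spacetime with its slices, and obtained mean curvature estimates and half-space theorems. In this approach the maximum principle is either assumed or deduced from the product structure, from sectional curvature bounds, or from bounds on the hyperbolic angle and on volume growth.

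The purpose of this paper is to show that the curvature hypothesis of the compact case is sufficient by itself.

Throughout, $(\Mbar,\gbar)$ is a smooth, connected, time-oriented Lorentzian manifold of dimension $m+1\geq3$. Hypersurfaces are smooth, connected and without boundary. The mean curvature of a spacelike hypersurface $M$ is $H=\frac1m\diver_M N$, where $N$ is the future-directed unit normal; thus $H>0$ means expansion. Our curvature assumption is that, for some constant $\kappa\in\RR$,
\begin{equation} \label{ric}
\Ricbar(X,X)\geq-m\kappa \qquad \text{for each unit timelike vector } X\in T\Mbar.
\end{equation}
For $\kappa=0$ this is the timelike convergence condition, and other values of $\kappa$ allow for a cosmological constant. We denote by $d$ the Lorentzian distance, with $d(x,y)=0$ unless $y\in I^+(x)$, and we set $d(A,B)=\sup\{d(x,y):x\in A,\ y\in B\}$.

Our first result says that the second variation inequality survives when the distance between two hypersurfaces is not attained.

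\begin{thm} \label{thm:mp}
Let $\Mbar$ be a globally hyperbolic spacetime satisfying \eqref{ric}, and let $M_1$, $M_2$ be spacelike Cauchy hypersurfaces with mean curvature functions $H_1$, $H_2$. Suppose that
\[
0<D=d(M_1,M_2)<+\infty.
\]
Then there exist sequences $x_j\in M_1$, $y_j\in M_2$ such that $d(x_j,y_j)\to D$ and, for each $f\in C^1([0,D])$,
\begin{equation} \label{mp}
\limsup_{j\to+\infty}\left[f(D)^2H_2(y_j)-f(0)^2H_1(x_j)\right]\leq\int_0^D\left((f')^2+\kappa f^2\right)\di t.
\end{equation}
\end{thm}

\noindent The hypersurfaces need not be complete, and nothing is assumed on their second fundamental forms or on their intrinsic geometry. From Theorem \ref{thm:mp} we deduce the following comparison principle.

\begin{thm} \label{thm:comp}
Let $\Mbar$ be a globally hyperbolic spacetime satisfying \eqref{ric}, and let $c\in\RR$ be such that $c^2>\kappa$. If $M_1$, $M_2$ are spacelike Cauchy hypersurfaces with
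\[
H_1\leq c \quad\text{on } M_1, \qquad H_2\geq c \quad\text{on } M_2,
\]
then $M_2\subseteq J^-(M_1)$. In particular, $\Mbar$ contains at most one spacelike Cauchy hypersurface of constant mean curvature $c$.
\end{thm}

Since there is no condition at infinity, the theorem can be applied inside any domain of dependence. This extends the uniqueness theorem of \cite{BSS} from Minkowski space to every spacetime obeying the timelike convergence condition.

\begin{crl} \label{crl:dod}
Let $\Mbar$ be a spacetime, not necessarily globally hyperbolic, satisfying \eqref{ric}, and let $c^2>\kappa$. Two acausal spacelike hypersurfaces of constant mean curvature $c$ with the same domain of dependence coincide. Consequently, such a hypersurface is invariant under every time-orientation preserving isometry of its domain of dependence.
\end{crl}

\noindent Another consequence is a Calabi--Bernstein type result.

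\begin{crl} \label{crl:cb}
Let $\Mbar$ satisfy \eqref{ric} and carry a smooth function $t$ with timelike gradient whose level sets are CMC Cauchy hypersurfaces. Then every spacelike Cauchy hypersurface of constant mean curvature $c$, with $c^2>\kappa$, is a level set of $t$.
\end{crl}

This applies to each generalized Robertson--Walker spacetime with complete fiber that satisfies \eqref{ric} and, with $\kappa=0$, to the Kasner spacetimes and to the interior of the Schwarzschild black hole.

For standard static spacetimes $\PP\times_h\RR$, with metric $\sigma-h^2\di t^2$, we obtain a slab theorem. It should be compared with Corollaries 4 and 5 of \cite{CPR}. Condition \eqref{ric} is not assumed there, but either the hyperbolic angle or the volume growth of the hypersurface is controlled.

\begin{crl} \label{crl:slab}
Let $\Mbar=\PP\times_h\RR$ be a standard static spacetime satisfying \eqref{ric}, with $(\PP,\sigma)$ complete and $h$ bounded. Let $\psi:M\to\Mbar$ be an immersed spacelike hypersurface whose projection onto $\PP$ is a covering map. If $\psi(M)$ lies in a slab $\PP\times[t_0,t_1]$, then $\inf_MH\leq0\leq\sup_MH$. In particular, if $H$ is constant then $\psi$ is maximal.
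\end{crl}

Combining Theorem \ref{thm:comp} with the local theory of Bartnik and Gerhardt, we find that CMC time is well defined in spatially open spacetimes.

\begin{thm} \label{thm:fol}
Let $\Mbar$ be a globally hyperbolic spacetime satisfying \eqref{ric}, and let $c_1<c_2$ be such that $c^2>\kappa$ for each $c\in[c_1,c_2]$. Suppose that there are spacelike Cauchy hypersurfaces $M_+$, $M_-$ with $H\leq c_1$ on $M_+$ and $H\geq c_2$ on $M_-$. Then:
\begin{itemize}
\item[(a)] for each $c\in[c_1,c_2]$ there is exactly one spacelike Cauchy hypersurface $M(c)$ of constant mean curvature $c$;
\item[(b)] the hypersurfaces $M(c)$ are pairwise disjoint and fill $J^+(M(c_2))\cap J^-(M(c_1))$;
\item[(c)] the function with value $-c$ on $M(c)$ is continuous on this region and strictly increasing along future-directed causal curves.
\end{itemize}
\end{thm}

\noindent In particular, a crushing singularity, in the terminology of Eardley and Smarr, \cite{ES}, has a canonical CMC foliation.

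\begin{crl} \label{crl:crush}
Let $\Mbar$ be a globally hyperbolic spacetime satisfying \eqref{ric}. Suppose that it contains a spacelike Cauchy hypersurface with $H\leq c_1$, where $c_1>0$ and $c_1^2>\kappa$, and a sequence of spacelike Cauchy hypersurfaces along which $\inf H\to+\infty$. Then $M(c)$ exists for each $c\geq c_1$, and these hypersurfaces foliate the whole of $J^-(M(c_1))$.
\end{crl}

\begin{rmk}
None of the hypotheses of Theorem \ref{thm:comp} can be dropped. Spacelike hyperplanes of Minkowski space show that uniqueness fails for $c^2=\kappa=0$. Translates of a hyperboloid show that it fails for hypersurfaces which are not Cauchy. As for \eqref{ric}, let $\PP=\RR^m$ with a rotationally symmetric metric $\di r^2+g(r)^2\langle\,,\rangle_{\mathbb S^{m-1}}$ such that $g(r)=e^{r^3}$ for large $r$, and set
\[
u(r)=\int_0^r\frac{w}{\sqrt{1+w^2}}, \qquad w(r)=\frac{mc}{g(r)^{m-1}}\int_0^rg^{m-1}=O(r^{-2}).
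\]
Then $u$ is bounded, and all the vertical translates of its graph are Cauchy hypersurfaces of mean curvature $c$ in the Lorentzian product $\PP\times\RR$. Note that $\Ricbar(\partial_t,\partial_t)=0$ in this example.

Inequality \eqref{mp} is also sharp. It is an equality for the hyperboloids of radii $r_1<r_2$ inside the future cone of the origin of Minkowski space, with $f(t)=r_1+t$.
\end{rmk}

We briefly describe the proof of Theorem \ref{thm:mp}. Let $T=d(M_1,\cdot\,)$ and $S=d(\,\cdot\,,M_2)$. If the theorem fails, then $\Box(T+S)\geq\delta>0$ where $T+S$ is close to its supremum $D$. In Riemannian geometry one would add a small multiple of the distance from a point and look at a maximum. Here this gives no information: $\Box$ is not elliptic, and a Ricci bound controls the Hessians of three distance functions only through their traces on three different hyperplanes. We use $\Box$ in a different way, namely as a linear and formally self-adjoint operator. Testing the inequality against suitable supersolutions of the wave equation, we show that the volume of $\{T+S>D-\eps\}$ grows inside a light cone by more than any power of $1/\eps$ (Section \ref{sec:mp}). On the other hand, \eqref{ric} allows only a fixed power (Section \ref{sec:vol}).

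The idea of playing these two growth rates against each other is that of the volume criteria for the weak maximum principle, see \cite{Gr} and \cite{AMR}. The averaging in Section \ref{sec:vol} is in the spirit of the segment inequality of Cheeger and Colding, \cite{CC}. A related doubling property for chronological diamonds has been proved by Che, Gieger and S\"amann, \cite{CGS}, under an additional sectional curvature bound.

\section{The geometric setting} \label{sec:set}

In Sections \ref{sec:set}--\ref{sec:mp}, $\Mbar$ is globally hyperbolic and satisfies \eqref{ric}. We set
\[
k=\sqrt{\max\{\kappa,0\}}, \qquad \langle\,,\rangle=\gbar, \qquad \Box=\diver_{\gbar}\nablabar.
\]
Integrals over subsets of $\Mbar$ are taken with respect to the volume measure of $\gbar$. Each statement below has a time dual, which we use freely.

We recall some standard facts, see \cite{BEE} and \cite{ON}. The distance $d$ is finite and continuous, it satisfies the reverse triangle inequality, and points $x\ll y$ are joined by a maximizing timelike geodesic. Moreover, $d$ is locally Lipschitz on $\{d>0\}$, see Section 3 of \cite{Mc}. A spacelike Cauchy hypersurface $M$ is acausal, and $J^+(K)\cap J^-(M)$ is compact for each compact set $K$. Hence, if $A$ is a closed subset of $J^-(M)$, then the function
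\[
\rho=d(\,\cdot\,,A)
\]
is locally a maximum over a compact set. It is therefore continuous on $\Mbar$ and locally Lipschitz on $I^-(A)=\{\rho>0\}$.

Suppose now that $A$ is either a spacelike Cauchy hypersurface or a finite set. Then there is an open set $R_A$ of full measure in $I^-(A)$ on which $\rho$ is smooth, with the following property. Each point of $R_A$ is joined to $A$ by a unique maximizing geodesic, which stays in $R_A$ until it reaches $A$ and is an integral curve of the future-directed unit vector field $\nablabar\rho$. For a hypersurface or a single point, $R_A$ is the complement of the cut locus; see Section 2 of \cite{TG} and Chapter 9 of \cite{BEE}. For a finite set, we take the points $x$ such that $\rho(x)=d(x,y)$ for exactly one $y\in A$, and $x\in R_{\{y\}}$. This set has full measure, because the distances to two different points have different gradients wherever they are smooth and equal.

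Let $\Phi_t$ be the flow of $\nablabar\rho$ on $R_A$. It is a diffeomorphism of $R_A\cap\{\rho>t\}$ onto its image, and we denote its Jacobian by $J_t$. The symbol $\Box\rho$ always stands for the function computed pointwise on $R_A$. Along each flow line, $\HH=\frac1m\Box\rho$ is the mean curvature of the level sets of $\rho$. By the Raychaudhuri equation and \eqref{ric},
\begin{equation} \label{ray}
\HH'\leq\kappa-\HH^2.
\end{equation}
If $A$ is a hypersurface, the final value of $\HH$ is the mean curvature of $A$. For each $C^1$ function $f$ of the arclength, \eqref{ray} gives
\begin{equation} \label{index}
(f^2\HH)'\leq\kappa f^2+2ff'\HH-f^2\HH^2\leq(f')^2+\kappa f^2.
\end{equation}

When the maximizing geodesic from $x$ to $z$ is unique, we parametrize it affinely on $[0,1]$ and denote it by $\gamma_{x,z}$. The next lemma collects the measure contraction and d'Alembert comparison properties that we need. They are known in various forms, see \cite{TG}, \cite{Mc} and \cite{BGMOS}; we include a proof.

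\begin{lemma} \label{lem:dist}
Let $A$ be a spacelike Cauchy hypersurface or a finite set, and let $\rho=d(\,\cdot\,,A)$.
\begin{itemize}
\item[(a)] On $R_A$ we have
\[
\Box\rho\geq-m\left(k+\frac1\rho\right), \qquad J_t\geq e^{-mkt}\left(1-\frac t\rho\right)^m \quad\text{for } 0\leq t<\rho.
\]
\item[(b)] For each nonnegative $\psi\in\Lip_c(I^-(A))$,
\[
-\int\langle\nablabar\rho,\nablabar\psi\rangle\geq\int\psi\,\Box\rho.
\]
\item[(c)] If $A=\{z\}$ and $t\in[0,1)$, then the map $x\mapsto\gamma_{x,z}(t)$ is injective on $R_A$, and its Jacobian is at least $e^{-mk\rho}(1-t)^{m+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Along the flow line starting at $x$, the function $v=-\HH-k$ is finite on $[0,\rho(x))$, and by \eqref{ray} it satisfies $v'\geq v^2$ where it is positive. Hence $v(0)\leq1/\rho(x)$, which is the first inequality. The second follows by integration, since $\frac{\di}{\di t}\log J_t=(\Box\rho)\circ\Phi_t$ and $\rho\circ\Phi_t=\rho-t$.

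(b) Let $K\subseteq I^-(A)$ be a compact neighbourhood of $\supp\psi$. For small $t>0$, a change of variables gives $\int\psi\geq\int_K(\psi\circ\Phi_t)J_t$, that is,
\[
0\geq\int_K\frac{\psi\circ\Phi_t-\psi}{t}+\int_K(\psi\circ\Phi_t)\,\frac{J_t-1}{t}.
\]
Since $\psi$ and $\rho$ are Lipschitz near $K$, the first integrand is uniformly bounded, and it tends a.e.\ to $\langle\nablabar\rho,\nablabar\psi\rangle$ as $t\to0^+$. The second integrand is uniformly bounded below by (a), and it tends a.e.\ to $\psi\,\Box\rho$. We conclude by dominated convergence and Fatou's lemma.

(c) The map is $x\mapsto\Phi_{t\rho(x)}(x)$. It preserves each flow line and multiplies $\rho$ by $1-t$, so it is injective. Since $\di\rho(\nablabar\rho)=-1$, its Jacobian is $(1-t)J_{t\rho(x)}(x)$, and we apply (a).
\end{proof}

\section{A volume estimate for small cones} \label{sec:vol}

Given points $p\ll q$ with $\ell=d(p,q)$, and $s\in(0,\ell)$, we consider the open set
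\[
\CC(s)=\{x\in I^+(p):d(x,q)>\ell-s\}.
\]
It is the tip of the future cone of $p$, cut off by a level set of the distance to $q$. It is nonempty and relatively compact, so $V(s)=\vol(\CC(s))$ is positive, finite and nondecreasing.

\begin{prp} \label{prp:cone}
Let $Z\subseteq J^+(q)$ be a relatively compact Borel set such that $d(p,\cdot\,)\leq\Lambda$ on $Z$. Then
\begin{equation} \label{cone}
\vol(Z)\leq C\,s^{-2m-2}\,V(s) \qquad\text{for } 0<s\leq\ell/2,
\end{equation}
where $C$ depends only on $m$, $k$ and $\Lambda$.
\end{prp}

It is not enough to contract $Z$ towards $p$, because a geodesic with a large hyperbolic angle may leave $\CC(s)$ after an arbitrarily short proper time. We shall see that this is rare when the vertex of the contraction is a typical point of $\CC(s)$.

\begin{proof}
We may assume that $\vol(Z)>0$, so that $\ell\leq\Lambda$. All constants depend only on $m$, $k$ and $\Lambda$. Set $\tau=d(p,\cdot\,)$ and $\rho_y=d(\,\cdot\,,y)$ for $y\in\Mbar$. For $z\in Z$ we have $0<\rho_z\leq\Lambda$ on $I^+(p)\cap I^-(q)$, and a.e.\ on this set we define
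\[
w_z=-\langle\nablabar\rho_q,\nablabar\rho_z\rangle\geq1.
\]
This is the hyperbolic cosine of the angle between the geodesics to $q$ and to $z$. The proof is divided into four steps. In the first three we fix $s,\eta>0$ with $s+2\eta\leq\ell/2$.

\textbf{Step 1}. We show that, for each $z\in Z$,
\begin{equation} \label{angle}
\int_{\CC(s+\eta)}w_z\leq\frac C\eta\,V(s+2\eta).
\end{equation}
Let $\beta:\RR\to[0,1]$ be equal to $0$ on $(-\infty,\ell-s-2\eta]$, equal to $1$ on $[\ell-s-\eta,+\infty)$ and affine in between. Let $\alpha:[0,+\infty)\to[0,1]$ be smooth, nondecreasing and zero near $0$. The function
\[
\psi=(\Lambda-\rho_z)\,\alpha(\tau)\,\beta(\rho_q)
\]
belongs to $\Lip_c(I^-(q))$, satisfies $0\leq\psi\leq\Lambda$ and vanishes outside $\CC(s+2\eta)$. In the direction of $\nablabar\rho_q$, the function $\tau$ increases, $\rho_q$ has derivative $-1$ and $\rho_z$ has derivative $-w_z$. Therefore
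\[
\langle\nablabar\rho_q,\nablabar\psi\rangle\geq w_z\,\alpha(\tau)\beta(\rho_q)-\frac\Lambda\eta\,\mathbf 1_{\CC(s+2\eta)} \qquad\text{a.e.}
\]
Since $\rho_q\geq\ell/2$ on $\supp\psi$, Lemma \ref{lem:dist} (a) and (b) give
\[
\int w_z\,\alpha(\tau)\beta(\rho_q)\leq\Lambda\left(\frac1\eta+mk+\frac{2m}\ell\right)V(s+2\eta).
\]
Letting $\alpha$ increase to $1$ on $(0,+\infty)$ and using $\eta\leq\ell\leq\Lambda$, we obtain \eqref{angle}.

\textbf{Step 2}. Fix $z\in Z$ and $\lambda\in(0,1/2]$, and write $x_t=\gamma_{x,z}(t)$. We estimate the volume of
\[
B_z=\{x\in\CC(s)\cap R_{\{z\}}:x_\lambda\notin\CC(s+\eta)\}.
\]
For $x\in\CC(s)$ the curve $x_t$ stays in $I^+(p)$, so it can leave $\CC(s+\eta)$ only after $\rho_q$ has decreased by at least $\eta$. By Lemma \ref{lem:dist} (c), preimages of null sets under $x\mapsto x_t$ are null. Hence, for a.e.\ $(x,t)$ with $x\in\CC(s)$ and $x_t\in\CC(s+\eta)$,
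\[
-\frac{\di}{\di t}\rho_q(x_t)=d(x,z)\,w_z(x_t)\leq\Lambda\,w_z(x_t).
\]
Integrating, and using Lemma \ref{lem:dist} (c) again,
\[
\eta\,\vol(B_z)\leq\Lambda\int_0^\lambda\left[\int_{\CC(s)}\big(\mathbf 1_{\CC(s+\eta)}w_z\big)(x_t)\,\di x\right]\di t\leq2^{m+1}e^{mk\Lambda}\Lambda\,\lambda\int_{\CC(s+\eta)}w_z.
\]
By \eqref{angle} we get $\vol(B_z)\leq C_1\lambda\eta^{-2}V(s+2\eta)$, where we may take $C_1\geq\Lambda^2$. We now choose
\begin{equation} \label{lambda}
\lambda=\frac{\eta^2\,V(s)}{2C_1V(s+2\eta)}\in(0,1/2].
\end{equation}
This number does not depend on $z$, and $\vol(B_z)\leq V(s)/2$ for each $z\in Z$.

\textbf{Step 3}. We exchange the roles of $x$ and $z$. The pairs $(x,z)\in\CC(s)\times Z$ joined by a unique maximizing geodesic form a set of full measure, on which $\gamma_{x,z}(\lambda)$ is continuous. By Step 2, the pairs with $\gamma_{x,z}(\lambda)\in\CC(s+\eta)$ make up at least half of the product measure. By Fubini's theorem there exists $x\in\CC(s)$ such that
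\[
\vol\big(\{z\in Z:\gamma_{x,z}(\lambda)\in\CC(s+\eta)\}\big)\geq\tfrac12\vol(Z).
\]
We apply the time dual of Lemma \ref{lem:dist} (c) to the map $z\mapsto\gamma_{x,z}(\lambda)$ and find
\[
\tfrac12\,e^{-mk\Lambda}\lambda^{m+1}\vol(Z)\leq V(s+\eta)\leq V(s+2\eta).
\]
In view of \eqref{lambda}, this reads
\begin{equation} \label{rec}
\eta^{2m+2}\,V(s)^{m+1}\,\vol(Z)\leq C\,V(s+2\eta)^{m+2}.
\end{equation}

\textbf{Step 4}. We conclude by iteration. Given $s\in(0,\ell/2]$, for $j\geq0$ we set
\[
s_j=\frac s2\,(1+2^{-j}), \qquad v_j=\log\frac{V(s_j)}{s^{2m+2}\,\vol(Z)}.
\]
Inequality \eqref{rec}, with $s_{j+1}$ in place of $s$ and $\eta=2^{-j-3}s$, gives
\[
v_j\geq\vartheta\,v_{j+1}-C(1+j), \qquad \vartheta=\frac{m+1}{m+2}<1.
\]
The sequence $v_j$ is bounded, since $0<V(s/2)\leq V(s_j)\leq V(s)$. Thus $\vartheta^jv_j\to0$, and
\[
v_0\geq-C\sum_{j\geq0}\vartheta^j(1+j),
\]
which is \eqref{cone}.
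\end{proof}

\section{The maximum principle at infinity} \label{sec:mp}

In this section $M_1$, $M_2$ and $D$ are as in Theorem \ref{thm:mp}. We set
\[
T=d(M_1,\cdot\,), \qquad S=d(\,\cdot\,,M_2), \qquad \Omega=\{T>0,\ S>0\}.
\]
By the reverse triangle inequality, $T+S\leq D$ on $\Omega$. Almost everywhere on $\Omega$, the vectors $-\nablabar T$ and $\nablabar S$ are unit and future-directed, so that
\begin{equation} \label{eik}
\langle\nablabar T,\nablabar T\rangle=\langle\nablabar S,\nablabar S\rangle=-1, \qquad \langle\nablabar T,\nablabar S\rangle\geq1.
\end{equation}
Lemma \ref{lem:dist} applies to $S$, and its time dual applies to $T$. For $0<\eps\leq D/16$ we define
\[
E_\eps=\{T+S>D-\eps,\ T\geq D/8,\ S\geq D/8\}, \qquad F(r)=(r-D+\eps)_+^3.
\]
Unless an argument is displayed, $F$ and its derivatives are evaluated at $T+S$. On $\Omega$ we have
\begin{equation} \label{F}
F\leq\eps^3, \qquad F\leq\eps F'.
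\end{equation}

Our aim is the following weak maximum principle for the wave operator.

\begin{prp} \label{prp:wmp}
For each $\delta>0$ there exists $\eps_0=\eps_0(m,k,D,\delta)\in(0,D/16]$ such that, for $0<\eps\leq\eps_0$, the inequality $\Box T+\Box S<\delta$ holds on a subset of $E_\eps$ of positive measure.
\end{prp}

We first construct the test functions. They are supersolutions of the wave equation, up to a bounded error, and they are equal to $1$ on a future cone.

\begin{lemma} \label{lem:cut}
Let $q\in\Omega$, $a>0$ and
\[
A=J^-(M_2)\setminus I^+(q), \qquad \rho=d(\,\cdot\,,A).
\]
Let $\beta:\RR\to[0,1]$ be smooth and nonincreasing, with $\beta=1$ on $(-\infty,a/2]$ and $\beta=0$ on $[a,+\infty)$. Then $\varphi=\beta(\rho)$ is locally Lipschitz, $\varphi=1$ on $I^+(q)$, and
\begin{equation} \label{super}
-\int\langle\nablabar\varphi,\nablabar\psi\rangle\leq C\int_{\{\rho<a\}}\psi
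\end{equation}
for each nonnegative $\psi\in\Lip_c(\Mbar)$, where $C$ depends only on $m$, $k$, $a$ and $\beta$.
\end{lemma}

\begin{proof}
The set $A$ is closed, so $\rho$ is continuous, and locally Lipschitz where it is positive. Clearly $\rho=0$ on $I^+(q)$. This proves the first two claims.

Let $A_j$ be an increasing sequence of finite subsets of $A$ with dense union. By Dini's theorem, $\rho_j=d(\,\cdot\,,A_j)$ tends to $\rho$ locally uniformly. For $0\leq\psi\in C^\infty_c(\Mbar)$, we apply Lemma \ref{lem:dist} to $\rho_j$ with the nonnegative test function $\psi_j=-\beta'(\rho_j)\psi$. We get
\[
\int\beta(\rho_j)\,\Box\psi=\int\langle\nablabar\rho_j,\nablabar\psi_j\rangle-\int\beta''(\rho_j)\,\psi\leq\int B(\rho_j)\,\psi,
\]
where $B=m(k+2/a)|\beta'|+|\beta''|$. The function $B$ is continuous and bounded, and it vanishes on $[a,+\infty)$. Letting $j\to+\infty$ we obtain \eqref{super} for smooth $\psi$. The general case follows by approximation.
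\end{proof}

The next lemma converts a positive lower bound for $\Box T+\Box S$ into fast growth of volume.

\begin{lemma} \label{lem:grow}
Suppose that, for some $\delta>0$ and $\eps\in(0,D/16]$,
\begin{equation} \label{gap}
\Box T+\Box S\geq\delta \qquad\text{a.e.\ on } E_\eps.
\end{equation}
Let $q\in\Omega$ satisfy $S(q)\leq9D/16$, and set
\[
\mu(s)=\int_{I^+(q)\cap\{S>s\}}F.
\]
If $0<a\leq D/16$ and $s-2a\geq D/8$, then
\begin{equation} \label{grow}
\mu(s)\leq C\eps\,\mu(s-2a),
\end{equation}
where $C$ depends only on $m$, $k$, $D$, $\delta$ and $a$.
\end{lemma}

\begin{proof}
Let $\rho$ and $\varphi$ be as in Lemma \ref{lem:cut}, and let
\[
W=\{\rho<a,\ S>s-a,\ T+S>D-\eps\}.
\]

\textbf{Step 1}. We locate $W$. Let $z\in W$. Since $S(z)>a+D/8$, we can follow a maximizing geodesic from $z$ to $M_2$ for a proper time $a$, reaching a point $z'\in J^-(M_2)$. As $d(z,z')=a>\rho(z)$, we have $z'\notin A$, that is,
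\begin{equation} \label{enter}
z'\in I^+(q).
\end{equation}
It follows that $S(z)=a+S(z')\leq a+S(q)\leq5D/8$, and then $T(z)>D-\eps-5D/8>D/8$. Thus $W\subseteq E_\eps$. Moreover $W\subseteq J^+(M_1)\cap J^-(K)$, where $K=J^+(q)\cap J^-(M_2)$ is compact. Hence $\overline W$ is a compact subset of $\Omega$.

For a.e.\ $z\in W$ we have $z'=\Phi_a(z)$, where $\Phi$ is the flow of $\nablabar S$. Along this flow $T+S$ is nondecreasing, and $J_a\geq e^{-mka}(2/3)^m$ on $W$ by Lemma \ref{lem:dist} (a). From \eqref{enter} and $S(z')>s-2a$ we deduce
\begin{equation} \label{flow}
\int_WF\leq C\mu(s-2a).
\end{equation}

\textbf{Step 2}. Let $\xi:\RR\to[0,1]$ be smooth and nondecreasing, with $\xi=0$ on $(-\infty,s-a]$, $\xi=1$ on $[s,+\infty)$, and $|\xi'|+|\xi''|$ bounded in terms of $a$. On $\Omega$ we consider
\[
G=F(T+S)\,\xi(S).
\]
We regard $G$ as a function of the two variables $T$, $S$ and denote its partial derivatives by subscripts. We have
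\begin{equation} \label{G}
\begin{gathered}
G_T=F'\xi\geq0, \qquad G_S=F'\xi+F\xi'\geq0, \qquad G_{TS}=F''\xi+F'\xi'\geq0, \\
G_{TT}-2G_{TS}+G_{SS}=F\xi''.
\end{gathered}
\end{equation}
Note that, on $\Omega\setminus W$, either $\rho\geq a$ or $G$ vanishes together with its partial derivatives. We estimate from both sides the quantity
\[
\mathcal I=-\int_\Omega\langle\nablabar G,\nablabar\varphi\rangle.
\]

Let $\chi\in C^\infty_c(\Omega)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $\overline W$. Taking $\psi=\chi G$ in \eqref{super} we find
\begin{equation} \label{upper}
\mathcal I\leq C\int_WF.
\end{equation}

For the lower bound, observe that $\varphi G_T$ and $\varphi G_S$ are nonnegative and belong to $\Lip_c(\Omega)$. By Lemma \ref{lem:dist} (b) and \eqref{eik},
\begin{align*}
-\int G_S\langle\nablabar S,\nablabar\varphi\rangle
&=-\int\langle\nablabar S,\nablabar(\varphi G_S)\rangle+\int\varphi\,\langle\nablabar S,\nablabar G_S\rangle \\
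&\geq\int_W\varphi\left(G_S\,\Box S-G_{SS}+G_{TS}\langle\nablabar T,\nablabar S\rangle\right).
\end{align*}
The same inequality holds with $T$ and $S$ interchanged. We add the two, and use $\langle\nablabar T,\nablabar S\rangle\geq1$ together with \eqref{G}, to get
\[
\mathcal I\geq\int_W\varphi\left(F'\xi\,(\Box T+\Box S)+F\xi'\,\Box S-F\xi''\right).
\]
Almost everywhere on $W$ we have \eqref{gap} and $\Box S\geq-m(k+8/D)$. Furthermore, $\varphi\,\xi(S)=1$ on $I^+(q)\cap\{S>s\}$, and the part of this set where $F>0$ lies in $W$. Thus, by \eqref{F},
\begin{equation} \label{lower}
\mathcal I\geq\frac\delta\eps\,\mu(s)-C\int_WF.
\end{equation}
Inequalities \eqref{flow}, \eqref{upper} and \eqref{lower} give \eqref{grow}.
\end{proof}

We now put together Lemma \ref{lem:grow} and Proposition \ref{prp:cone}.

\begin{proof}[Proof of Proposition \ref{prp:wmp}]
Suppose that \eqref{gap} holds for some $\eps\in(0,D/16]$. We prove that $\eps$ is bounded below by a positive constant. Here all constants depend only on $m$, $k$, $D$ and $\delta$.

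Choose $x_0\in M_1$ and $y_0\in M_2$ with $L=d(x_0,y_0)>D-\eps/4$, and let $\gamma:[0,L]\to\Mbar$ be a unit speed maximizing geodesic from $x_0$ to $y_0$. Set
\[
\ell=D/8, \qquad q=\gamma(L/2), \qquad p^\pm=\gamma(L/2\pm\ell).
\]
Then $L/2-\ell>D/4$, and both $T(q)$ and $S(q)$ are at most $D-L/2\leq9D/16$. Consider the nonempty, relatively compact open sets
\begin{align*}
\CC^-&=\{x\in I^+(p^-):d(x,q)>\ell-\eps/4\}, & Z^+&=I^+(q)\cap I^-(M_2), \\
\CC^+&=\{x\in I^-(p^+):d(q,x)>\ell-\eps/4\}. &&
\end{align*}
On $Z^+$ we have $d(p^-,\cdot\,)\leq T\leq D$. Therefore Proposition \ref{prp:cone} gives
\begin{equation} \label{slow}
\vol(Z^+)\leq C\eps^{-2m-2}\,\vol(\CC^-).
\end{equation}

On the other hand, $\CC^+\subseteq I^+(q)$, and on $\CC^+$ the reverse triangle inequality yields
\[
T>L/2+\ell-\eps/4, \qquad S\geq L/2-\ell>D/4.
\]
Hence $T+S>D-\eps/2$ and $F\geq(\eps/2)^3$ on $\CC^+$. We apply Lemma \ref{lem:grow} $n=2m+3$ times with $a=D/(16n)$, and then \eqref{F}, to obtain
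\[
(\eps/2)^3\,\vol(\CC^+)\leq\mu(D/4)\leq C\eps^{2m+3}\mu(D/8)\leq C\eps^{2m+3}\,\eps^3\,\vol(Z^+).
\]
Together with \eqref{slow}, this gives
\[
\vol(\CC^+)\leq C\eps\,\vol(\CC^-).
\]
Reversing the time orientation interchanges $T$ with $S$ and $\CC^+$ with $\CC^-$, and it preserves \eqref{ric} and \eqref{gap}. So we also have $\vol(\CC^-)\leq C\eps\,\vol(\CC^+)$. Both volumes are positive and finite, and we conclude that $C\eps\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
By Proposition \ref{prp:wmp} there are points $z_j\in\Omega$, outside the cut loci of $M_1$ and $M_2$, such that $t_j=T(z_j)$ and $s_j=S(z_j)$ satisfy
\[
t_j,\,s_j\geq D/8, \qquad t_j+s_j\to D, \qquad (\Box T+\Box S)(z_j)<1/j.
\]
Let $x_j\in M_1$ and $y_j\in M_2$ be such that $d(x_j,z_j)=t_j$ and $d(z_j,y_j)=s_j$. Then $t_j+s_j\leq d(x_j,y_j)\leq D$, so $d(x_j,y_j)\to D$.

Let $f\in C^1([0,D])$. Along the maximizing geodesic from $x_j$ to $z_j$, the function $\HH=-\frac1m\Box T$ satisfies \eqref{ray} and has initial value $H_1(x_j)$. By \eqref{index},
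\[
-\frac{f(t_j)^2}{m}\,\Box T(z_j)-f(0)^2H_1(x_j)\leq\int_0^{t_j}\left((f')^2+\kappa f^2\right)\di t.
\]
Along the maximizing geodesic from $z_j$ to $y_j$ we apply \eqref{index} to $\HH=\frac1m\Box S$ and to the function $r\mapsto f(t_j+\omega_jr)$, $r\in[0,s_j]$, where $\omega_j=(D-t_j)/s_j\to1$. We get
\[
f(D)^2H_2(y_j)-\frac{f(t_j)^2}{m}\,\Box S(z_j)\leq\int_{t_j}^D\left(\omega_j(f')^2+\omega_j^{-1}\kappa f^2\right)\di t.
\]
Adding the two inequalities and letting $j\to+\infty$, we obtain \eqref{mp}.
\end{proof}

\section{Uniqueness results for CMC hypersurfaces}

We first recall Hawking's estimate. Let $M$ be a spacelike Cauchy hypersurface with $H\geq c$, where $c\geq0$ and $c^2>\kappa$. Along a maximizing geodesic ending on $M$, the function $\HH$ of \eqref{ray} is finite, except possibly at the initial point, and its final value is at least $c$. Integrating \eqref{ray} backwards, we get
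\begin{equation} \label{hawk}
d(\,\cdot\,,M)\leq\int_c^{+\infty}\frac{\di r}{r^2-\kappa}<+\infty \qquad\text{on } \Mbar.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The conclusion is equivalent to $D=d(M_1,M_2)=0$. Reversing the time orientation and interchanging $M_1$ and $M_2$ if necessary, we may assume that $c\geq0$. Then $D<+\infty$ by \eqref{hawk}. Suppose that $D>0$. Theorem \ref{thm:mp} with $f(t)=e^{ct}$ gives
\[
2c^2\int_0^De^{2ct}\,\di t=c\left(e^{2cD}-1\right)\leq(c^2+\kappa)\int_0^De^{2ct}\,\di t,
\]
which contradicts $c^2>\kappa$.

If $H_1\equiv H_2\equiv c$, then each of the two Cauchy hypersurfaces lies in the causal past of the other, so they coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:dod}]
The domain of dependence of an acausal spacelike hypersurface is open and globally hyperbolic, and the hypersurface is Cauchy in it; see Chapter 14 of \cite{ON}. We apply Theorem \ref{thm:comp} to this spacetime. An isometry of it that preserves the time orientation maps the hypersurface to a Cauchy hypersurface with the same mean curvature, hence to itself.
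\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:cb}]
Let $M$ be the given hypersurface. If all the level sets of $t$ had mean curvature less than $c$, then by Theorem \ref{thm:comp} $M$ would lie in the causal past of each of them. This is impossible, since some level set meets $I^-(M)$. Similarly, they cannot all have mean curvature greater than $c$. By continuity one of them has mean curvature $c$, and it coincides with $M$ by Theorem \ref{thm:comp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:slab}]
Pulling back $\sigma$ and $h$ to $M$, we may assume that $M$ is the graph of a bounded function $u$ on $\PP$. The metric $h^{-2}\sigma$ is complete, so $\Mbar$ is globally hyperbolic and the slices are totally geodesic Cauchy hypersurfaces. Being an entire spacelike graph between two slices, $M$ is also Cauchy.

For $\eta>0$, let $M_1=\PP\times\{\sup u-\eta\}$ and $M_2=M$. Then $0<D\leq\eta\sup h$, and Theorem \ref{thm:mp} with $f\equiv1$ gives $\inf_MH\leq|\kappa|\,\eta\sup h$. Letting $\eta\to0^+$ we get $\inf_MH\leq0$. The other inequality is the time dual of this one.
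\end{proof}

\section{CMC foliations}

In this last section we prove Theorem \ref{thm:fol} and Corollary \ref{crl:crush}. Besides Theorem \ref{thm:comp}, we use two classical results which require no curvature assumption. The first is Gerhardt's existence theorem, \cite{Ge1}; see Theorem 2.2 of \cite{Ge2}, where the opposite normal is used.

\begin{prp} \label{prp:ger}
In a globally hyperbolic spacetime with compact Cauchy hypersurfaces, let $\Sigma_-$ and $\Sigma_+\subseteq I^+(\Sigma_-)$ be spacelike Cauchy hypersurfaces. Let $\mathcal F$ be a smooth function on the closed region between them, such that $H\geq\mathcal F$ on $\Sigma_-$ and $H\leq\mathcal F$ on $\Sigma_+$. Then this region contains a spacelike Cauchy hypersurface with $H=\mathcal F$.
\end{prp}

The second is Bartnik's interior gradient estimate, see Section 3 of \cite{Ba1} and Section 3 of \cite{Ba2}. We recall his argument in the case that we need.

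\begin{lemma} \label{lem:grad}
Let $\tau$ be a smooth function with past-directed timelike gradient on an open set $U\subseteq\Mbar$, let $K\subseteq U$ be compact and let $c_0>0$. Let $M$ be a spacelike hypersurface with constant mean curvature, $|H|\leq c_0$, such that $M\cap\{\tau\geq0\}$ is compact and contained in $K$. Then the hyperbolic angle $\theta$ between $N$ and $-\nablabar\tau$ is bounded on $M\cap\{\tau\geq1\}$ by a constant independent of $M$.
\end{lemma}

\begin{proof}
Set $\nu=\cosh\theta$. Let $\nabla$, $\Delta$ and $\mathcal A$ be the gradient, the Laplacian and the shape operator of $M$, and let $\lambda_1$ be an eigenvalue of $\mathcal A$ of largest modulus. On $M\cap K$, the Gauss, Weingarten and Codazzi equations give (see Section 2 of \cite{Ba1})
\begin{gather*}
\Delta\nu\geq|\mathcal A|^2\nu-C\left(\nu^3+|\mathcal A|\nu^2\right), \qquad |\nabla\nu|\leq|\lambda_1|\nu+C\nu^2, \\
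|\Delta\tau|\leq C\nu^2, \qquad |\nabla\tau|^2\geq(\nu^2-1)/C,
\end{gather*}
with $C$ independent of $M$. Since $|\mathcal A|^2\geq(1+\frac1m)\lambda_1^2-m^2H^2$, it follows that
\[
\Delta\log\nu\geq\frac1{2m}|\nabla\log\nu|^2-C\nu^2.
\]
Let $n>2m$. At a positive maximum of $\nu\tau^n$ on $M\cap\{\tau\geq0\}$ we have $\nabla\log\nu=-n\nabla\tau/\tau$ and $\Delta(\log\nu+n\log\tau)\leq0$. As $\tau$ is bounded on $K$, at that point
\[
\left(\frac{n^2}{2m}-n\right)(\nu^2-1)\leq C(1+n)\,\nu^2.
\]
For $n$ large, independently of $M$, this forces $\nu\leq2$. Hence $\nu\tau^n\leq2(\max_K\tau)^n$ on $M\cap\{\tau\geq0\}$.
\end{proof}

By \cite{BS}, a globally hyperbolic spacetime has a smooth function with past-directed timelike gradient which takes every real value on each inextendible causal curve. We call it a Cauchy temporal function. Correspondingly, we can write
\[
\Mbar=\PP\times\RR, \qquad \gbar=e^{2\phi}(\sigma_t-\di t^2).
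\]
Each spacelike Cauchy hypersurface is the graph of a smooth function on $\PP$. Conversely, an entire spacelike graph lying between two Cauchy hypersurfaces is Cauchy, because an inextendible causal curve must cross it and can cross it in only one direction.

\begin{lemma} \label{lem:cpt}
Let $u_-<u_+$ define spacelike Cauchy hypersurfaces $M_-$, $M_+$, and let $\PP_j$ be an increasing sequence of open sets with union $\PP$. Suppose that $u_j\in C^\infty(\PP_j)$ satisfy $u_-\leq u_j\leq u_+$ and define spacelike graphs with constant mean curvatures tending to $c$. Then a subsequence converges in $C^\infty_{\mathrm{loc}}(\PP)$ to a function whose graph is a spacelike Cauchy hypersurface of constant mean curvature $c$.
\end{lemma}

\begin{proof}
Let $z\in J^+(M_-)\cap J^-(M_+)$ and choose $p\ll z$. The spacetime $I^+(p)$ is globally hyperbolic, so it has a Cauchy temporal function $\tau$ with $\tau(z)=2$.

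We claim that $\tau\to-\infty$ at each point $y\in\partial I^+(p)$. Indeed, a future-directed timelike curve issuing from $y$ is past inextendible in $I^+(p)$, so it contains points $y'$ with $\tau(y')$ arbitrarily negative. The set $I^-(y')$ is a neighbourhood of $y$, and $\tau<\tau(y')$ on $I^-(y')\cap I^+(p)$.

It follows that $K=\{\tau\geq0\}\cap J^-(M_+)$ is a compact subset of $I^+(p)$. For large $j$ it projects into $\PP_j$, and Lemma \ref{lem:grad} bounds the hyperbolic angle of the graph of $u_j$ in the neighbourhood $\{\tau>1\}$ of $z$. By a covering argument, the graphs are uniformly spacelike over each compact subset of $\PP$. The mean curvature equation is then locally uniformly elliptic, and the De Giorgi--Nash and Schauder estimates give a convergent subsequence. The limit is an entire spacelike graph of mean curvature $c$ between $M_-$ and $M_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
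Let $M_\pm$ be the graph of $u_\pm$. By Theorem \ref{thm:comp} we have $u_-\leq u_+$. At a point where two ordered spacelike graphs touch, the mean curvature of the upper one is at least that of the lower one. Since $c_1<c_2$, we deduce that $u_-<u_+$.

(a) Uniqueness is Theorem \ref{thm:comp}. If $\PP$ is compact, existence is Proposition \ref{prp:ger}. Otherwise, let $\PP_j$ be an exhaustion of $\PP$ by relatively compact open sets, and fix $j$. By doubling a larger smooth domain, we embed a neighbourhood of $\overline{\PP_j}$ in a closed connected manifold $\widehat\PP$. With a partition of unity we extend $\phi$, $\sigma_t$ and $u_-<u_+$ from a smaller neighbourhood of $\overline{\PP_j}$ to $\widehat\PP$. Enlarging $\sigma_t$ away from $\overline{\PP_j}$, we make the two extended graphs spacelike. The resulting spacetime $\widehat\PP\times\RR$ is globally hyperbolic, with compact Cauchy hypersurfaces.

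Again by a partition of unity, we choose a smooth function $\mathcal F$, equal to $c$ over $\PP_j$, such that $H\geq\mathcal F$ on the lower graph and $H\leq\mathcal F$ on the upper one. Proposition \ref{prp:ger} then gives a spacelike graph $u_j$ over $\PP_j$, of constant mean curvature $c$, with $u_-\leq u_j\leq u_+$. By Lemma \ref{lem:cpt} we obtain $M(c)$, as the graph of a function $u^c$ with $u_-\leq u^c\leq u_+$.

(b) By Theorem \ref{thm:comp} and the above remark on touching graphs, $u^c(x)$ is strictly decreasing in $c$ for each $x\in\PP$. By Lemma \ref{lem:cpt} and uniqueness, the map $c\mapsto u^c$ is continuous with values in $C^\infty_{\mathrm{loc}}(\PP)$. Hence $(x,c)\mapsto(x,u^c(x))$ is a proper continuous bijection, and so a homeomorphism, of $\PP\times[c_1,c_2]$ onto $J^+(M(c_2))\cap J^-(M(c_1))$.

(c) Continuity follows from the proof of (b). A future-directed causal curve starting on $M(c)$ enters $\{t>u^c\}$ at once and stays there, so afterwards it can meet only the hypersurfaces $M(c')$ with $c'<c$.
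\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:crush}]
Theorem \ref{thm:fol} applies for each $c_2>c_1$. Let $z\in J^-(M(c_1))$ and choose $z'\ll z$. By \eqref{hawk}, for $c_2$ large we have $d(z',M(c_2))<d(z',z)$, and therefore $z\notin J^-(M(c_2))$. Thus $z$ lies between $M(c_2)$ and $M(c_1)$, and so it belongs to exactly one hypersurface $M(c)$.
\end{proof}

\end{document}
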